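\documentclass[oneside,12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rips}{\mathcal{R}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Question}[theorem]{Question}

\begin{document}
\title[Rips Betti Numbers and the Ambient Dimension]{Rips Betti Numbers and \\ the Ambient Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest $k$-th Betti number of the Rips complex of $n$ points in $\R^d$. For $k\geq 2$ and large $d$, its growth exponent was known only to lie between $(k+1)/2$ and $k$. We show that the exponent is $k-\Theta(1/d)$ for every fixed $k\geq 2$. For $k\geq 3$, the same law governs the number of persistent homology intervals.
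\end{abstract}
\maketitle

\section{Introduction}

The extremal Betti numbers of several of the complexes used in topological data analysis are now understood. Edelsbrunner and Pach~\cite{EP} showed that, for $k<d$, the largest $k$-th Betti number of a \v{C}ech complex on $n$ points in $\R^d$ has order $n^{\min(k+1,\lceil d/2\rceil)}$. Beers and Botnan~\cite{BB} found the maximum over all flag complexes, which has order $n^{k+1}$. We consider the corresponding problem for Euclidean Rips complexes, raised by Goff~\cite{Goff} in 2009.

For a finite set $S\subset\R^d$, let $\Rips(S)$ be the complex of subsets of $S$ of diameter at most $1$, and let $\beta_k(S)$ be its $k$-th reduced Betti number over a fixed field.

\begin{Definition}
Let $M_{k,d}(n)$ be the maximum of $\beta_k(S)$ over all sets of at most $n$ points in $\R^d$, and let
\[e(k,d)=\limsup_{n\to\infty}\frac{\log M_{k,d}(n)}{\log n}\,.\]
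\end{Definition}

\begin{theorem}[Goff~\cite{Goff}]
$M_{1,d}(n)=O(n)$ and $M_{2,2}(n)=O(n)$. For $k\geq 2$,
\[M_{k,d}(n)=o(n^k)\qquad\text{and}\qquad M_{k,5}(n)=\Omega\big(n^{(k+1)/2}\big)\,.\]
\end{theorem}

As far as we know, these bounds have not been improved in any dimension $d\geq 3$; see~\cite{McCabe} for a recent account of the known lower bounds. They leave the exponent undetermined up to a factor of almost two.

\begin{Question}
\label{question}
Let $k\geq 2$. Is $e(k,d)<k$ in every dimension? How large can $e(k,d)$ become as $d$ grows?
\end{Question}

Our main result answers both parts.

\begin{theorem}
\label{thm:main}
Let $k,d\geq 2$. Then
\[M_{k,d}(n)=O\big(n^{\,k-\floor{k/2}/d}\big)\,,\]
and if $d\geq 2k$ then
\[M_{k,d}(n)=\Omega\Big(n^{\,k-\frac{k(k-1)}{\floor{d/k}+2k-3}}\Big)\,.\]
In particular, $e(k,d)=k-\Theta(1/d)$ for each fixed $k\geq 2$.
\end{theorem}

For example, if $d\geq 4$ is even then
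\[2-\frac{4}{d+2}\leq e(2,d)\leq 2-\frac1d\,.\]
Thus $\beta_2$ is $O(n^{5/3})$ in $\R^3$, and it can be of order $n^{4/3}$ in $\R^4$ and $n^{8/5}$ in $\R^8$. The lower bound in Theorem~\ref{thm:main} beats Goff's for every $k\geq 2$ once $d\geq 4k$.

We also prove bounds that are uniform in the degree. They show that a single dimension brings $e(k,d)/k$ close to $1$ for all $k$ at once.

\begin{theorem}
\label{thm:uniform}
For all $k,d\geq 2$,
\[\frac{1}{100}\min\Big(\frac{k^2}{d},\frac{k}{d^{1/2}}\Big)\;\leq\; k-e(k,d)\;\leq\; 18\min\Big(\frac{k^3}{d},\frac{k}{d^{1/3}}\Big)\,.\]
\end{theorem}

Finally, let $N_{k,d}(n)$ be the largest number of intervals in the $k$-dimensional persistent homology of the Rips filtration of at most $n$ points in $\R^d$. Schweinhart~\cite{Sch} proved that $N_{1,d}(n)=O(n)$.

\begin{theorem}
\label{thm:intervals}
For all $k,d\geq 2$,
\[M_{k,d}(n)\leq N_{k,d}(n)=O\big(n^{\,k-\floor{(k-1)/2}/(d+1)}\big)\,.\]
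In particular, the growth exponent of $N_{k,d}$ is $k-\Theta(1/d)$ for each fixed $k\geq 3$.
\end{theorem}

Our approach to the upper bounds has a parallel in~\cite{Sch}. There, building on the theorem of Kozma, Lotker, and Stupp~\cite{KLS} on minimal spanning trees, homological counts are controlled by the box dimension: a packing bound limits the number of well-spaced points, and stability disposes of the rest. That paper also counts Rips intervals by deleting one point at a time and examining its link, following Goff, and we use this step too. Euclidean packing says nothing about a Betti number at a single scale, because an arbitrarily small motion can change it. We instead measure the distance between two points by the number of neighbors on which they disagree. In this metric, Haussler's packing lemma~\cite{Haussler} plays the role of the box dimension, and links provide the stability. The same metric underlies the spanning trees of low crossing number of Chazelle and Welzl~\cite{CW}. For Theorem~\ref{thm:uniform} we adapt the divide-and-conquer method of incidence geometry~\cite{CEGSW} to homology.

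The lower bounds are related to the problem of Ruzsa and Szemer\'edi~\cite{RS}, a connection that goes back to Goff for $k=2$. Gowers and Janzer~\cite{GJ} used inner products of points on a sphere to build graphs with $n^{k-o(1)}$ copies of $K_{k+1}$, no two sharing a $K_k$. Their work and that of Alon, Moitra, and Sudakov~\cite{AMS} develop the convexity argument of Behrend~\cite{Behrend}. Our graph is a lattice variant of theirs. It is defined by one-sided inequalities, in a form that can be realized exactly by unit balls in a fixed dimension.

After the preliminaries, Section~\ref{sec:upper} gives the upper bounds on $M_{k,d}$ and Section~\ref{sec:lower} gives the lower bounds. Theorem~\ref{thm:intervals} is proved in Section~\ref{sec:ph}, and two routine computations are left to Appendix~\ref{sec:appendix}.

\section{Preliminaries}

Throughout, $d\geq 2$. Implied constants may depend on $k$, $d$, and an arbitrarily small $\epsilon>0$ when one is present. Dependence on a further parameter $r$ is written $O_r$. We fix a tiling of $\R^d$ by congruent half-open cubes of diameter $1$, which we call \textbf{grid cubes}. Each is within distance $1$ of only $O(1)$ others.

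A suitably scaled regular $(2k+2)$-gon has the boundary of a cross-polytope as its Rips complex, so $e(k,d)\geq 0$.

\subsection{Links}

For $v\in S$, let $L_S(v)$ be the set of points of $S\setminus v$ within distance $1$ of $v$. The link of $v$ in $\Rips(S)$ is $\Rips(L_S(v))$, and the star of $v$ is a cone. The Mayer--Vietoris sequence therefore gives the following, as in~\cite{Goff,Sch}.

\begin{Lemma}
\label{lem:link}
If $k\geq 1$ and $v\in S$, then $\beta_k(S)\leq\beta_k(S\setminus v)+\beta_{k-1}(L_S(v))$.
\end{Lemma}

Let $h_k(n)$ be the maximum of $\beta_k(S)$ over sets of at most $n$ points that lie in a closed unit ball of $\R^d$. Points in different components of $\Rips(S)$ are more than $1$ apart, so $h_0(n)=O(1)$. Deleting the points of a set one at a time shows that
\begin{equation}
\label{eq:h}
h_k(n)\leq M_{k,d}(n)\leq n\,h_{k-1}(n)\qquad (k\geq 1)\,.
\end{equation}

The next lemma is our substitute for stability. It says that a complex which is nearly a cone has little homology.

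\begin{Lemma}
\label{lem:cone}
Let $k\geq 1$, let $T\subset\R^d$ have at most $n$ points, and let $p\in T$. If at most $s$ points of $T$ are at distance greater than $1$ from $p$, then $\beta_k(T)\leq s\,h_{k-1}(n)$.
\end{Lemma}
\begin{proof}
Delete those points one at a time. By Lemma~\ref{lem:link}, each deletion lowers $\beta_k$ by at most $h_{k-1}(n)$. What remains is a cone with apex $p$.
\end{proof}

\subsection{Packings and Cuttings}

We use two standard results from discrete geometry.

\begin{theorem}[Packing lemma {\cite{Haussler}, \cite[Lemma 5.14]{MatGD}}]
\label{thm:packing}
Let $\mathcal{F}$ be a family of subsets of an $N$-element set that has at most $At^d$ distinct traces on any $t\geq 1$ elements. If the symmetric difference of any two members of $\mathcal{F}$ has at least $\delta$ elements, where $1\leq\delta\leq N$, then $\abs{\mathcal{F}}\leq C(N/\delta)^d$, where $C$ depends only on $A$ and $d$.
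\end{theorem}

This applies to the subsets that closed unit balls cut from a finite set in $\R^d$. Indeed, the trace of such a ball on $t$ points is determined by the position of its center relative to $t$ spheres, and these spheres have $O(t^d)$ sign patterns~\cite[Section 6.2]{MatLDG}.

\begin{theorem}[Cutting lemma~\cite{CF,MatEPT}]
\label{thm:cutting}
Given finitely many hyperplanes in $\R^D$ with non-negative weights, and $r\geq 1$, one can cover $\R^D$ by $O(r^D)$ closed convex cells with non-empty interiors, so that the hyperplanes meeting the interior of any one cell carry at most a fraction $1/r$ of the total weight. The implied constant depends only on $D$.
\end{theorem}

Note that a hyperplane which strictly separates two points of such a cell meets its interior.

\section{An Upper Bound}
\label{sec:upper}

For $v,v'\in S$, let $\rho_S(v,v')$ be the number of points of $S$ that are within distance $1$ of exactly one of $v$ and $v'$. This is a pseudometric on $S$. We first use packing to find two points that are close in it, and then show that deleting one of them destroys little homology.

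\begin{Lemma}
\label{lem:pair}
Every non-empty set $S$ of at most $n$ points in $\R^d$ contains either a point $v$ with $\abs{L_S(v)}=O(1)$, or distinct points $v,v'$ with
\[\abs{v-v'}\leq 1\qquad\text{and}\qquad\rho_S(v,v')=O(n^{1-1/d})\,.\]
\end{Lemma}
\begin{proof}
Let $Q$ be a grid cube containing the largest number $u$ of points of $S$, and let $U$ be the set of points of $S$ within distance $1$ of $S\cap Q$. Then $\abs{U}=O(u)$. If $u=1$, the first alternative holds.

Otherwise, let $\delta$ be the minimum of $\rho_S$ over pairs of distinct points of $S\cap Q$. We may assume that $\delta\geq 1$. The unit balls centered at the points of $S\cap Q$ cut out $u$ subsets of $U$, any two of which differ in at least $\delta$ elements. Theorem~\ref{thm:packing} gives $u=O\big((u/\delta)^d\big)$, so $\delta=O(u^{1-1/d})$.
\end{proof}

\begin{Proposition}
\label{prop:upper}
For all $k\geq 0$ we have $h_k(n)=O\big(n^{k-\floor{k/2}/d}\big)$. For $k\geq 1$ the same bound holds for $M_{k,d}(n)$.
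\end{Proposition}
\begin{proof}
The cases $k=0,1$ follow from $h_0(n)=O(1)$ and Equation~\ref{eq:h}. Let $k\geq 2$, let $\abs{S}\leq n$, and take $v$ as in Lemma~\ref{lem:pair}.

In the first alternative, $\beta_{k-1}(L_S(v))=O(1)$. In the second, $v'\in L_S(v)$, and at most $\rho_S(v,v')$ points of $L_S(v)$ are at distance greater than $1$ from $v'$. Hence Lemma~\ref{lem:cone} gives
\[\beta_{k-1}(L_S(v))=O\big(n^{1-1/d}h_{k-2}(n)\big)\,.\]
Delete $v$ and repeat until no points remain. By Lemma~\ref{lem:link},
\[h_k(n)\leq M_{k,d}(n)=O\big(n+n^{2-1/d}h_{k-2}(n)\big)\,,\]
and the result follows by induction on $k$.
\end{proof}

This is the upper bound in Theorem~\ref{thm:main}.

\subsection{A Bound for Higher Degrees}

The preceding argument gains a factor $n^{1/d}$ from each of $\floor{k/2}$ disjoint pairs of vertices of a simplex. We now obtain a gain from many more pairs. Fix $k\geq 2$ and put $D=d+1$.

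\begin{Proposition}
\label{prop:upper2}
\[e(k,d)\leq\max\Big(k-1,\;k-\frac{k(k-1)}{2(d+k)}\Big)\qquad\text{and}\qquad e(k,d)\leq(k+1)\Big(1-\frac{1}{4\sqrt{D}}\Big)\,.\]
\end{Proposition}

We need some notation and three lemmas. A \textbf{clique} is a finite subset of $\R^d$ of diameter at most $1$, and two cliques are \textbf{joined} if their union is a clique. A \textbf{system} is a family $P=(P_1,\ldots,P_j)$ of pairwise disjoint cliques with $1\leq j\leq k+1$. Let $C(P)$ be the unreduced chain complex of $\Rips(\bigcup_i P_i)$ modulo the simplices that miss some $P_i$, and let
\[b(P)=\dim H_k(C(P))\,.\]

\begin{Lemma}
\label{lem:split}
If $S$ is partitioned into cliques, then $\beta_k(S)\leq\sum_Q b(Q)$, where $Q$ ranges over the systems formed from the parts. If each member of a system $P$ is partitioned, then $b(P)\leq\sum_Q b(Q)$, where $Q$ ranges over the systems formed from the parts that contain at least one part of every member.
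\end{Lemma}
\begin{proof}
Filter the chain complex by the number of parts that a simplex meets. The successive quotients are direct sums of complexes $C(Q)$, and a family of more than $k+1$ parts supports no $k$-chains. The dimension of $H_k$ is subadditive in short exact sequences of complexes.
\end{proof}

\begin{Lemma}
\label{lem:joined}
Let $I$ index a non-empty set of pairwise joined members of a system $P$. If all members have at most $u$ points, then $b(P)=O(u^{k+1-\abs{I}})$. If $P$ has exactly $k+1$ members, then $b(P)\leq\prod_{i\notin I}\abs{P_i}$.
\end{Lemma}
\begin{proof}
For a simplex $\sigma$, let $\tau=\sigma\setminus\bigcup_{i\in I}P_i$, and filter $C(P)$ by $\abs{\tau}$. The successive quotients are direct sums indexed by $\tau$. For $i\in I$, let $P_i(\tau)$ be the set of points of $P_i$ within distance $1$ of every point of $\tau$.

The members indexed by $I$ are pairwise joined. So the summand of $\tau$ is the tensor product of the unreduced chain complexes of the full simplices on the sets $P_i(\tau)$, shifted up by $\abs{\tau}+\abs{I}-1$. Its homology is either zero, or one-dimensional and concentrated in degree $\abs{\tau}+\abs{I}-1$.

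Therefore $b(P)$ is at most the number of $(k+1-\abs{I})$-element subsets of $\bigcup_{i\notin I}P_i$ that meet each $P_i$ with $i\notin I$. Both bounds follow.
\end{proof}

A system has \textbf{type} $\Gamma$, where $\Gamma$ is a graph on its index set, if any two members that are not adjacent in $\Gamma$ are joined. Every system has the complete graph as a type. One type is \textbf{simpler} than another if it has more vertices, or the same number of vertices and fewer edges. There are finitely many types, so we may use induction on this relation.

\begin{Lemma}
\label{lem:round}
Let $P$ have type $\Gamma$, let $J$ be a set of vertices of $\Gamma$, and let $r\geq 2$ be an integer. Suppose that the members indexed by $J$ have at most $u$ points, where $u\geq r^{D+k}$. Write $\deg_J(l)$ for the number of neighbors of $l$ in $J$. Then $b(P)$ is at most the sum of $b$ over
\begin{enumerate}
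\item $O(r^{D\abs{J}})$ systems of type $\Gamma$, in which the member indexed by $l\in J$ has at most $2u/r^{D+\deg_J(l)}$ points, and
\item $O_r(1)$ systems of simpler type, each containing a joined pair.
\end{enumerate}
All of these systems arise from $P$ by repeated splitting as in Lemma~\ref{lem:split}.
\end{Lemma}
\begin{proof}
Say that a point $y$ \textbf{crosses} a set $Q$ if the closed unit ball about $y$ contains some but not all of $Q$. We first describe how to cut a single member $P_i$, given that $\abs{P_i}\leq u_i$ and $u_i\geq r^D$.

For each neighbor $l$ of $i$ and each $y\in P_l$, enlarge the unit ball about $y$ slightly, so that it gains no point of $P_i$ and has none on its boundary. Under the lifting $x\mapsto(x,\abs{x}^2)\in\R^D$, its boundary corresponds to a hyperplane, which we give the weight $1/\abs{P_l}$. The total weight is at most $k$. Apply Theorem~\ref{thm:cutting} with parameter $kr$, and assign each lifted point of $P_i$ to one cell containing it.

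After subdividing the large parts, we obtain a partition of $P_i$ into $O(r^D)$ parts of at most $2u_i/r^D$ points. Each part is crossed by at most $\abs{P_l}/r$ points of each neighbor $P_l$.

Apply Lemma~\ref{lem:split} to this partition. A system containing two parts of $P_i$ has more members than $P$ and contains a joined pair, so it is of kind (2). For a system containing a single part $Q$, apply Lemma~\ref{lem:split} again, splitting each neighbor $P_l$ into three sets:
\begin{itemize}
\item the points that cross $Q$,
\item the points within distance $1$ of every point of $Q$, and
\item the points within distance $1$ of no point of $Q$.
\end{itemize}
A resulting system that uses a set of the third sort has $b=0$. Among the others, one that uses two sets from the same neighbor has more members and a joined pair. One that uses a set of the second sort in place of $P_l$ has that set joined to $Q$, so the edge $il$ may be removed from its type. Both are of kind (2).

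For each $Q$ there remains one system, which we call principal. It has type $\Gamma$, and in it each neighbor of $i$ has shrunk by a factor of at least $r$.

Now take the indices in $J$ in turn, each time cutting the corresponding member of every principal system obtained so far. The member $l\in J$ is cut once, with size bound $u_l=u/r^s\geq r^D$, where $s\leq k$ is the number of its neighbors cut earlier. It also shrinks by a factor $r$ when each later neighbor is cut. The final principal systems are therefore as in (1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper2}]
Suppose that $\lambda\geq 1$ and that $b(P)=O(u^\lambda)$ for all systems whose members have at most $u$ points. Partition $S$ by the grid cubes. A system of parts has $b=0$ unless its cubes are pairwise within distance $1$, and each cube lies in $O(1)$ such systems. Charging each system to its largest member, Lemma~\ref{lem:split} gives
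\[\beta_k(S)=O\Big(\sum_Q\abs{S\cap Q}^\lambda\Big)=O(\abs{S}^\lambda)\,,\]
where the sum is over grid cubes. So it suffices to bound $b(P)$.

Fix $\epsilon>0$. We will derive three recurrences, each valid once $u$ exceeds a fixed power of $r$. They involve a constant $A$ that does not depend on $r$, and they are solved by Lemma~\ref{lem:recurrence} in the appendix.

\emph{The first bound.} Put
\[E=\frac{kD}{D+k-1}=k-\frac{k(k-1)}{d+k}\,,\qquad\mu=\max(E,k-2)\,.\]
We must prove that $b(P)=O(n^{(k+\mu)/2+\epsilon})$ when all members have at most $n$ points. We take $\Gamma$ to be complete.

First, let $f(u)$ be the maximum of $b$ over systems with $j\leq k$ members of at most $u$ points, for a fixed $j$. Apply Lemma~\ref{lem:round} with $J$ the whole index set. The systems of kind (2) have $b=O(u^{k-1})$ by Lemma~\ref{lem:joined}, so
\[f(u)\leq Ar^{jD}f\big(3u/r^{D+j-1}\big)+O_r(u^{k-1})\,.\]
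Since $jD/(D+j-1)\leq E$, we get $f(u)=O(u^{\max(E,k-1)+\epsilon})$. This suffices, because $\max(E,k-1)\leq(k+\mu)/2$.

Next, for $1\leq u\leq n$, let $f(u)$ be the maximum of $b$ over systems with $k+1$ members, of which the last has at most $n$ points and the others have at most $u$. Lemma~\ref{lem:joined} with $I=\{k+1\}$ gives $f(u)\leq u^k$. In particular,
\[f(u)\leq n^{(k-\mu)/2}u^\mu\qquad\text{for }u\leq\sqrt n\,.\]
For $u>\sqrt n$, apply Lemma~\ref{lem:round} with $J=\{1,\ldots,k\}$. A system of kind (2) has exactly $k+1$ members and a joined pair, so by Lemma~\ref{lem:joined} it has
\[b\leq nu^{k-2}\leq n^{(k-\mu)/2}u^\mu\,.\]
The last step uses $\mu\geq k-2$ and $u>\sqrt n$. Thus
\[f(u)\leq Ar^{kD}f\big(3u/r^{D+k-1}\big)+O_r\big(n^{(k-\mu)/2}u^\mu\big)\,.\]
Since $\mu\geq E$, we get $f(u)=O(n^{(k-\mu)/2}u^{\mu+\epsilon})$. Now set $u=n$.

\emph{The second bound.} Put $\theta=(k+1)\big(1-1/(4\sqrt D)\big)$ and $g=\lceil\sqrt D\,\rceil$. Let $f_\Gamma(u)$ be the maximum of $b$ over systems of type $\Gamma$ whose members have at most $u$ points. We prove that $f_\Gamma(u)=O(u^{\theta+\epsilon})$, assuming this for all simpler types. Call a vertex of $\Gamma$ low if its degree is less than $g$.

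If at least $(k+1)/2$ vertices are low, a greedy choice among them gives an independent set of size at least $(k+1)/(2g)\geq(k+1)/(4\sqrt D)$. Then $f_\Gamma(u)=O(u^\theta)$ by Lemma~\ref{lem:joined}.

Otherwise, apply Lemma~\ref{lem:round} with $J$ the whole index set. In each system of kind (1), split every low member into $r^g$ nearly equal parts and apply Lemma~\ref{lem:split}. This produces $O_r(1)$ further systems with more members. It also produces $O(r^{(k+1)(D+g/2)})$ systems of type $\Gamma$, all of whose members have at most $3u/r^{D+g}$ points. By the inductive hypothesis,
\[f_\Gamma(u)\leq Ar^{(k+1)(D+g/2)}f_\Gamma\big(3u/r^{D+g}\big)+O_r(u^{\theta+\epsilon})\,.\]
We have $g/(D+g)\geq 1/(2\sqrt D)$, so $(k+1)(D+g/2)/(D+g)\leq\theta$. Hence $f_\Gamma(u)=O(u^{\theta+\epsilon})$.
\end{proof}

The left inequality of Theorem~\ref{thm:uniform} follows from Proposition~\ref{prop:upper2}; see Appendix~\ref{sec:constants}.

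\section{A Lower Bound}
\label{sec:lower}

A maximal simplex that lies on a cross-polytope detects a homology class, an observation that Kahle~\cite{Kahle} used for random clique complexes. We will build a Rips complex with many such simplices, from tiny clusters placed at the vertices of a regular simplex.

\begin{Proposition}
\label{prop:lower}
Let $j\geq 2$ and $m\geq 1$, let $c_0,\ldots,c_j\in\R^p$ be at mutual distance $1$, and let $\eta>0$. For all sufficiently large $n$ there is a set $S\subset\R^p\times\R^{jm}$ of at most $n$ points, each within $\eta$ of some $(c_i,0)$, with
\[\beta_j(S)\geq c\,n^{\,j-\frac{j(j-1)}{m+2j-2}}\,,\]
where $c>0$ depends only on $j$ and $m$.
\end{Proposition}

We separate the geometry from the combinatorics by means of an auxiliary graph.

\begin{Definition}
A \textbf{labelled vertex} is a triple $v=(i,x,a)$, consisting of a \textbf{color} $i\in\{0,\ldots,j\}$, a vector $x\in\Z^m$, and integer \textbf{labels} $a_l$ indexed by the colors $l\neq i$. If $v=(i,x,a)$ and $v'=(i',x',a')$ have different colors, let
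\[s(v,v')=2\,x\cdot x'+a_{i'}+a'_{i}\,.\]
Two distinct labelled vertices are \textbf{adjacent} if they have the same color or if $s(v,v')\leq 0$.
\end{Definition}

\begin{Lemma}
\label{lem:realize}
For every finite set $V$ of labelled vertices there is an injection $\phi:V\to\R^p\times\R^{jm}$ that sends the vertices of color $i$ to within $\eta$ of $(c_i,0)$, such that distinct $v,v'$ are adjacent if and only if $\abs{\phi(v)-\phi(v')}\leq 1$.
\end{Lemma}

\begin{Lemma}
\label{lem:graph}
For every integer $L\geq 1$ there is a set of at most $CL^{m+2j-2}$ labelled vertices whose clique complex has $j$-th Betti number at least $L^{j(m+j-1)}$. Here $C$ depends only on $j$ and $m$.
\end{Lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take the largest $L$ with $CL^{m+2j-2}\leq n$, and apply Lemma~\ref{lem:realize} to the set from Lemma~\ref{lem:graph}. The resulting exponent is
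\[\frac{j(m+j-1)}{m+2j-2}=j-\frac{j(j-1)}{m+2j-2}\,.\qedhere\]
\end{proof}

Taking $j=p=k$ and $m=\floor{d/k}-1$ gives the lower bound in Theorem~\ref{thm:main}. We now prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
Let $w_0,\ldots,w_j\in\R^j$ be the vertices of a regular simplex centered at the origin, scaled so that $\abs{w_i}^2=j$ and $w_i\cdot w_l=-1$ for $i\neq l$. For each $i$, the vectors $c_i-c_l$ with $l\neq i$ are linearly independent. So for each $v=(i,x,a)\in V$ we can choose $y_v\in\R^p$ with
\begin{equation}
\label{eq:y}
2(c_i-c_l)\cdot y_v=a_l-j\abs{x}^2-\tfrac14\qquad\text{for all }l\neq i\,.
\end{equation}
For small $t>0$, define
\[\phi(v)=\big(c_i+t^2y_v,\;t\,w_i\otimes x\big)\,.\]
If $v$ and $v'$ have colors $i\neq i'$, then
\begin{align*}
\abs{\phi(v)-\phi(v')}^2=&\;\;1+2t^2(c_i-c_{i'})\cdot(y_v-y_{v'})+t^4\abs{y_v-y_{v'}}^2\\
&\;\;+t^2\big(j\abs{x}^2+j\abs{x'}^2+2\,x\cdot x'\big)\\
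=&\;\;1+t^2\big(s(v,v')-\tfrac12\big)+t^4\abs{y_v-y_{v'}}^2&&\text{by Eqn.~\ref{eq:y}.}
\end{align*}
The set $V$ is finite and $s(v,v')$ is an integer. So for all small $t$, this is at most $1$ exactly when $s(v,v')\leq 0$.

For small $t$, the vertices of color $i$ are also mapped to within $\min(\eta,1/3)$ of $(c_i,0)$, so their images are at mutual distance less than $1$. Finally, $\phi(v)$ determines $i$, then $x$, and then $a$ by Equation~\ref{eq:y}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Let $B=mj^2L^2$. Call a labelled vertex $(i,x,a)$ \textbf{ordinary} if
\[\|x\|_\infty\leq jL\,,\qquad\abs{a_l}\leq 3jB\text{ for all }l\neq i\,,\qquad\sum_{l\neq i}a_l=\abs{x}^2\,.\]
The last condition determines one label from the others, so the number of ordinary vertices is at most a constant times $L^m(L^2)^{j-1}$. A \textbf{transversal} is a set of $j+1$ pairwise adjacent ordinary vertices, one of each color.

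\emph{Transversals are rigid.} Let $v_i=(i,x_i,a_i)$ be ordinary for $0\leq i\leq j$, and write $a_{il}$ for the labels of $v_i$. Then
\begin{equation}
\label{eq:square}
\sum_{i<l}s(v_i,v_l)=2\sum_{i<l}x_i\cdot x_l+\sum_i\sum_{l\neq i}a_{il}=\abs{x_0+\cdots+x_j}^2\,.
\end{equation}
For a transversal, every term on the left is non-positive. Hence $\sum_i x_i=0$ and $s(v_i,v_l)=0$ for all $i\neq l$. Given $j$ vertices of a transversal, the first equation determines the vector of the remaining vertex, and the other equations then determine its labels. So no two transversals share $j$ vertices.

\emph{There are many transversals.} Choose integer vectors $x_1,\ldots,x_j\in[-L,L]^m$ and put $x_0=-\sum_{i\geq 1}x_i$. All inner products among these vectors have absolute value at most $B$. Choose integers $a_{il}\in[0,L^2]$ for $1\leq i<l\leq j$, and define in turn
\begin{align*}
a_{li}=&\;\;-2\,x_i\cdot x_l-a_{il}&&(1\leq i<l\leq j)\,,\\
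a_{i0}=&\;\;\abs{x_i}^2-\sum_{l\neq 0,i}a_{il}&&(1\leq i\leq j)\,,\\
a_{0i}=&\;\;-2\,x_0\cdot x_i-a_{i0}&&(1\leq i\leq j)\,.
\end{align*}
These have absolute values at most $3B$, $(3j-2)B$, and $3jB$, respectively. By construction, $v_1,\ldots,v_j$ are ordinary and $s(v_i,v_l)=0$ for all $i\neq l$. Summing the latter equations as in Equation~\ref{eq:square} gives
\[0=\abs{x_0+\cdots+x_j}^2-\abs{x_0}^2+\sum_{l\neq 0}a_{0l}\,,\]
so $v_0$ is ordinary as well. Different choices give different transversals, so there are at least $L^{jm}(L^2)^{j(j-1)/2}=L^{j(m+j-1)}$ of them.

\emph{Transversals give independent classes.} Let $H=3jB+1$, and read colors modulo $j+1$. For each $i$, add a vertex $z_i$ of color $i+1$, with vector $0$, whose label at $i$ is $H$ and whose other labels are $-2H$. Then $z_i$ is adjacent to no ordinary vertex of color $i$, and to every other ordinary vertex.

For $i\neq l$, the quantity $s(z_i,z_l)$ is a sum of two labels. Both equal $H$ only if $i=l+1$ and $l=i+1$, which is impossible because $j+1\geq 3$. So $s(z_i,z_l)<0$, and the $z_i$ are pairwise adjacent.

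Let $K$ be the clique complex on the ordinary vertices and the $z_i$. A transversal $\sigma=\{v_0,\ldots,v_j\}$ is a maximal simplex of $K$: no $z_i$ can be added to it, and adding an ordinary vertex would produce two transversals sharing $j$ vertices. Therefore $\sigma$ has coefficient zero in every boundary.

On the other hand, $\sigma\cup\{z_0,\ldots,z_j\}$ induces the boundary of a cross-polytope, with antipodal pairs $\{v_i,z_i\}$. Its fundamental $j$-cycle contains $\sigma$ with coefficient $\pm1$ and contains no other transversal. So no non-trivial linear combination of these cycles is a boundary.
\end{proof}

\subsection{One Dimension for All Degrees}

When $k$ is large compared with $d$, we combine several copies of the construction. Rotating them in a complex vector space makes their Rips complex a join, at a cost in dimension that does not depend on the number of copies.

\begin{Proposition}
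\label{prop:join}
Let $q\geq 2$, $m\geq 1$, $k\geq q$, and $d\geq 2q(m+2)$. Then
\[e(k,d)\geq(k+1)\Big(1-\frac1q-\frac{2q}{m}\Big)\,.\]
\end{Proposition}
\begin{proof}
Write $k+1=\sum_\nu(j_\nu+1)$ with $q\leq j_\nu\leq 2q$ for each $\nu$. Let $c_0,\ldots,c_{2q}\in\R^{2q}\subset\mathbb{C}^{2q}$ be the vertices of a regular simplex with unit edges, centered at the origin. If $R$ is its circumradius, then $c_i\cdot c_l=-R^2/(2q)$ for $i\neq l$, and $2R^2(1+1/(2q))=1$.

Choose distinct complex numbers $\omega_\nu$ of modulus $1$ with arguments in $[0,\pi/3]$. If $\nu\neq\nu'$ and $\psi$ is the angle between $\omega_\nu$ and $\omega_{\nu'}$, then
\[\abs{\omega_\nu c_i-\omega_{\nu'}c_l}^2=
\begin{cases}
2R^2\big(1+\frac{\cos\psi}{2q}\big)&\text{if }i\neq l\,,\\
2R^2(1-\cos\psi)&\text{if }i=l\,.
\end{cases}\]
Both values lie strictly between $0$ and $1$.

For each $\nu$, apply Proposition~\ref{prop:lower} to the points $\omega_\nu c_0,\ldots,\omega_\nu c_{j_\nu}$. We obtain sets $S_\nu\subset\mathbb{C}^{2q}\times\R^{2qm}\subseteq\R^d$, each with at most $n/(k+1)$ points. If $\eta$ is small, they are disjoint and any two points from different sets are within distance $1$. So $\Rips(\bigcup_\nu S_\nu)$ is the join of the complexes $\Rips(S_\nu)$, and the K\"unneth formula gives
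\[\beta_k\Big(\bigcup_\nu S_\nu\Big)\geq\prod_\nu\beta_{j_\nu}(S_\nu)\,.\]
Therefore
\[e(k,d)\geq\sum_\nu\Big(j_\nu-\frac{j_\nu^2}{m}\Big)\geq\sum_\nu(j_\nu+1)\Big(1-\frac1q-\frac{2q}{m}\Big)\,.\qedhere\]
\end{proof}

Choosing $q$ near $d^{1/3}$ gives the right inequality of Theorem~\ref{thm:uniform}; see Appendix~\ref{sec:constants}.

\section{Results for Persistent Homology}
\label{sec:ph}

We now let the scale vary. Write $\Rips_t(S)$ for the complex of subsets of $S$ of diameter at most $t$. We examine links of edges rather than links of vertices, and bisecting hyperplanes take the place of unit spheres.

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
The Betti number $\beta_k(S)$ counts the intervals that contain $t=1$, so $M_{k,d}(n)\leq N_{k,d}(n)$.

For the upper bound, let $\abs{S}\leq n$. By stability~\cite{CSO}, a sufficiently small perturbation of $S$ does not decrease the number of intervals. As in~\cite{Sch}, we may therefore assume that all pairwise distances are distinct.

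For distinct $v,w\in S$, put $t=\abs{v-w}$. Let $\Lambda_{vw}$ be the set of points of $S$ at distance less than $t$ from both $v$ and $w$, and let $K_{vw}=\Rips_t(\Lambda_{vw})$. The simplices that enter the filtration at $t$ are the sets $\{v,w\}\cup\tau$, with $\tau\in K_{vw}$ or $\tau=\varnothing$. So the $k$-th homology of $\Rips_t(S)$ relative to the preceding complex is $\widetilde H_{k-2}(K_{vw})$. By the long exact sequence of the pair, at most
\[b_{vw}=\dim\widetilde H_{k-2}(K_{vw})\]
intervals are born at $t$. Rescaling by $1/t$ shows that $b_{vw}\leq h_{k-2}(n)$. For $k=2$, summing over pairs gives $O(n^2)$, as claimed.

Let $k\geq 3$. Apply Theorem~\ref{thm:cutting} in $\R^d$ to the bisecting hyperplanes of all pairs of points of $S$, and assign each point of $S$ to one cell containing it. Partition the directions in $\R^d$ into $O(1)$ classes, so that two directions in the same class make an angle of at most $\pi/3$.

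Call an ordered pair $(v,w)$ \textbf{exceptional} if $v$ is the closest point to $w$ among those points of $S\setminus w$ that share its cell and its class of directions from $w$. There are $O(nr^d)$ exceptional pairs. By Equation~\ref{eq:h}, together they contribute $O(n^2r^dh_{k-3}(n))$ to $\sum b_{vw}$.

If $(v,w)$ is not exceptional, there is a point $v'\neq w$ in the cell of $v$ with $\abs{v'-w}<t$ and $\angle\,vwv'\leq\pi/3$. The law of cosines gives $\abs{v-v'}<t$, so $v'\in\Lambda_{vw}$. Suppose that $y\in\Lambda_{vw}$ and $\abs{y-v'}>t$. Then
\[\abs{v-y}<\abs{v-w}\qquad\text{and}\qquad\abs{v'-y}>\abs{v'-w}\,,\]
so the bisector of $w$ and $y$ strictly separates $v$ from $v'$. It therefore meets the interior of the cell of $v$.

For each $v$, there are $O(n^2/r)$ pairs $(w,y)$ whose bisector does so. Applying Lemma~\ref{lem:cone} to $\Lambda_{vw}$, rescaled by $1/t$ and with $p=v'$, we see that the non-exceptional pairs contribute $O(n^3r^{-1}h_{k-3}(n))$ in total.

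Taking $r=n^{1/(d+1)}$ gives
\begin{align*}
N_{k,d}(n)=&\;\;O\big(n^{3-1/(d+1)}h_{k-3}(n)\big)\\
=&\;\;O\big(n^{\,k-1/(d+1)-\floor{(k-3)/2}/d}\big)&&\text{by Proposition~\ref{prop:upper},}
\end{align*}
which implies the stated bound.
\end{proof}

\section{Conclusion}

We have answered Question~\ref{question}: for each $k\geq 2$, the exponent $e(k,d)$ is always less than $k$, and it approaches $k$ at the rate $1/d$. We have not determined its exact value. For $k=2$ and large $d$, the product $d\,(2-e(2,d))$ lies between $1$ and $4$. In $\R^3$ we do not know whether $M_{2,3}(n)$ is superlinear, and in the plane Goff's linear bound for $k=2$ is stronger than ours.

Two further gaps remain. For $k\leq d^{1/3}$, the bounds in Theorem~\ref{thm:uniform} differ by a factor of order $k$. The construction loses this factor in Lemma~\ref{lem:realize}, where $k+1$ pairwise obtuse vectors require $k$ dimensions; we suspect that the loss is unavoidable in Euclidean space. Also, Theorem~\ref{thm:intervals} gives no power saving for $N_{2,d}(n)$, although its exponent tends to $2$ by Theorem~\ref{thm:main}.

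\appendix
\section{Computations}
\label{sec:appendix}

\subsection{Solving the Recurrences}

\begin{Lemma}
\label{lem:recurrence}
Given $A,\alpha,\gamma,\epsilon>0$ and $\mu\geq\alpha/\gamma$, there is an integer $r\geq 2$ with the following property. Let $B>0$ and let $f$ be a non-negative function on $[1,U]$. Suppose that each $u\in[1,U]$ satisfies either $f(u)\leq Bu^{\mu+\epsilon}$, or
\[u\geq r^\gamma\qquad\text{and}\qquad f(u)\leq Ar^\alpha f(3u/r^\gamma)+Bu^{\mu+\epsilon}\,.\]
Then $f(u)\leq 2Bu^{\mu+\epsilon}$ on $[1,U]$.
\end{Lemma}
\begin{proof}
Since $\gamma(\mu+\epsilon)>\alpha$, we can choose $r$ with $r^\gamma\geq 6$ and $Ar^\alpha(3/r^\gamma)^{\mu+\epsilon}\leq 1/2$. The claim follows by induction on $\floor{\log_2u}$.
\end{proof}

The number $r$ does not depend on $B$ or $U$. So in the proof of Proposition~\ref{prop:upper2} we may choose $B$ after $r$, large enough to absorb the $O_r$ terms and to cover the values of $u$ below the fixed power of $r$. In the second recurrence, $B$ is a constant multiple of $n^{(k-\mu)/2}$.

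\subsection{The Constants in Theorem~\ref{thm:uniform}}
\label{sec:constants}

For the left inequality, note that $8\sqrt{d+1}\leq 10\sqrt d$. If $k+1\geq 8\sqrt{d+1}$, the second bound of Proposition~\ref{prop:upper2} gives
\[k-e(k,d)\geq\frac{k+1}{4\sqrt{d+1}}-1\geq\frac{k+1}{8\sqrt{d+1}}\geq\frac{k}{10\sqrt d}\,.\]
Otherwise $k<10\sqrt d$, so $k^2<100d$ and $d+k\leq 11d$. The first bound then gives
\[k-e(k,d)\geq\min\Big(1,\frac{k^2}{44d}\Big)\geq\frac{k^2}{100d}\,.\]

For the right inequality, we first show that $k-e(k,d)\leq k^3/d$. If $d\geq 2k$, this follows from Theorem~\ref{thm:main}, because $\floor{d/k}+2k-3\geq d/k$. If $d<2k$, it follows from $e(k,d)\geq 0$ and $d<k^2$.

It remains to show that $k-e(k,d)\leq 18k/d^{1/3}$. Let $q=\floor{d^{1/3}}$. If $q<9$, this follows from $e(k,d)\geq 0$. If $k<q$, it follows from $k^3/d\leq k/d^{1/3}$. Otherwise, take $m=\floor{d/(2q)}-2$. Since $d\geq q^3\geq 12q$, we have $m\geq d/(4q)$, and so $2q/m\leq 8q^2/d\leq 8/q$. Proposition~\ref{prop:join} gives
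\[k-e(k,d)\leq\frac{9k}{q}\leq\frac{18k}{d^{1/3}}\,.\]

\begin{thebibliography}{99}

\bibitem{AMS} N. Alon, A. Moitra, and B. Sudakov, Nearly complete graphs decomposable into large induced matchings and their applications, \emph{J. Eur. Math. Soc.} 15 (2013).

\bibitem{BB} L. Beers and M. B. Botnan, Extremal Betti numbers and persistence in flag complexes, arXiv:2502.21294.

\bibitem{Behrend} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. USA} 32 (1946).

\bibitem{CSO} F. Chazal, V. de Silva, and S. Oudot, Persistence stability for geometric complexes, \emph{Geom. Dedicata} 173 (2014).

\bibitem{CF} B. Chazelle and J. Friedman, A deterministic view of random sampling and its use in geometry, \emph{Combinatorica} 10 (1990).

\bibitem{CW} B. Chazelle and E. Welzl, Quasi-optimal range searching in spaces of finite VC-dimension, \emph{Discrete Comput. Geom.} 4 (1989).

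\bibitem{CEGSW} K. Clarkson, H. Edelsbrunner, L. Guibas, M. Sharir, and E. Welzl, Combinatorial complexity bounds for arrangements of curves and spheres, \emph{Discrete Comput. Geom.} 5 (1990).

\bibitem{EP} H. Edelsbrunner and J. Pach, Maximum Betti numbers of \v{C}ech complexes, \emph{Discrete Comput. Geom.} 75 (2026), 597--624.

\bibitem{Goff} M. Goff, Extremal Betti numbers of Vietoris--Rips complexes, \emph{Discrete Comput. Geom.} 46 (2011), 132--155; arXiv:0910.0040.

\bibitem{GJ} W. T. Gowers and B. Janzer, Generalizations of the Ruzsa--Szemer\'edi and rainbow Tur\'an problems for cliques, \emph{Combin. Probab. Comput.} 30 (2021); arXiv:2003.02754.

\bibitem{Haussler} D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, \emph{J. Combin. Theory Ser. A} 69 (1995).

\bibitem{Kahle} M. Kahle, Topology of random clique complexes, \emph{Discrete Math.} 309 (2009).

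\bibitem{KLS} G. Kozma, Z. Lotker, and G. Stupp, The minimal spanning tree and the upper box dimension, \emph{Proc. Amer. Math. Soc.} 134 (2006).

\bibitem{MatEPT} J. Matou\v{s}ek, Efficient partition trees, \emph{Discrete Comput. Geom.} 8 (1992).

\bibitem{MatGD} J. Matou\v{s}ek, \emph{Geometric Discrepancy}, Springer, 1999.

\bibitem{MatLDG} J. Matou\v{s}ek, \emph{Lectures on Discrete Geometry}, Springer, 2002.

\bibitem{McCabe} K. McCabe, Lower bounds for approximating the Vietoris--Rips filtration, arXiv:2607.06524.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, \emph{Colloq. Math. Soc. J\'anos Bolyai} 18 (1978).

\bibitem{Sch} B. Schweinhart, Persistent homology and the upper box dimension, \emph{Discrete Comput. Geom.} 65 (2021); arXiv:1802.00533.

\end{thebibliography}

\end{document}
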